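\documentclass[letterpaper,10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sP}{\mathsf{P}}

\title{Private Information Retrieval with Side Information\\ from Colluding Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A user who knows $M$ of the $K$ messages in a database wants one more, and must hide which one. Kadhe et al.\ showed that the capacity with a single server is $1/G$, where $G=\lceil K/(M+1)\rceil$. We extend this theorem to $N$ servers of which any $T$ may collude. With $\tau=T/N$, we show that the capacity is $(1+\tau+\dots+\tau^{G-1})^{-1}$ up to an additive error $O((\ln(M+2)/N)^{1/6})$, uniformly in all parameters. The formula is exact when $M+1$ divides $K$.

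Both statements hold in the largest possible range, in the following sense. For fixed $0<\tau<1$, the error vanishes uniformly in $K$ if and only if $\ln(M+2)=o(N)$. For every $T<N$ and every non-integer value of $K/(M+1)$, the formula can be beaten once $M$ is large. We also find the exact limit of the capacity as $M/K\to1$ with $K\ge M+2$: it is $1-\frac{T-1}{2N}$ for all $T<N$. The main converse combines the single-server argument with polynomial approximation.
\end{abstract}

\section{Introduction}

In Private Information Retrieval (PIR) \cite{CGKS}, a user fetches one of $K$ messages from $N$ replicated servers without disclosing its index. If any $T$ servers may pool their queries, the capacity is $(1+\tau+\dots+\tau^{K-1})^{-1}$, where $\tau=T/N$ \cite{SJ,SJT}.

Kadhe, Garcia, Heidarzadeh, El Rouayheb and Sprintson \cite{Kadhe} considered a user who already holds a random set of $M$ messages. The servers do not know this set, but it need not stay private. Their main theorem says that, for one server, such side information reduces the effective number of messages from $K$ to $G=\lceil K/(M+1)\rceil$. A single server is the same as $N$ servers that all collude. We ask whether the same reduction holds when $T<N$.

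One direction is easy. The user can split the messages into $G$ groups and retrieve one of the group sums by the scheme of \cite{SJT}. We call this the \emph{partition scheme}. The following example shows why a matching converse is delicate.

\begin{example}[half of the servers collude]
Let $K=3$, $M=1$ and $\tau=1/2$, so that the partition scheme has rate $2/3$. For $N=2$, the scheme of \cite{WHS} does better. Suppose that the user wants $X_W$, knows $X_S$ and lacks $X_U$. With probability $2/3$ it asks one server for $X_W+X_S$ and the other for nothing. Otherwise it asks for $X_S+X_U$ and $X_W+X_S+X_U$. The roles of the servers are assigned at random. Whatever $W$ is, a server sees each of the three pairs with probability $1/6$, so the scheme is private. Its rate is $3/4$. We will see that, with $\tau=1/2$ fixed, the capacity nevertheless tends to $2/3$ as $N\to\infty$.
\end{example}

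Thus the capacity does not depend on $N$ and $T$ through $T/N$ alone, in contrast with the problems with no side information or with private side information.

\subsection{Our Contributions}

We first prove two converses, valid for all schemes, linear or not. The partition scheme is optimal for all $N$ and $T$ when $(M+1)\mid K$ (Theorem~\ref{t:div}). It is asymptotically optimal for all $K$ and $T$ when $N$ is large compared with $\log M$ (Theorem~\ref{t:main}). The latter is our main result, and it recovers the ceiling of the single-server theorem.

We then show that these hypotheses are needed, by giving three schemes that beat the partition scheme in the presence of collusion. The first meets a new converse in the limit $M/K\to1$ (Theorem~\ref{t:lim}). The second gains a constant as soon as $\log M$ is proportional to $N$ (Theorem~\ref{t:sharp}). The third gives a strict gain at every non-integer ratio $K/(M+1)$ when $M$ is large (Theorem~\ref{t:strict}).

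\subsection{Related Work}

When the side information must also stay private, Chen, Wang and Jafar \cite{CWJ} found the capacity for all $N$ and $T$. For the problem considered here, the multi-server work that we know of assumes $T=1$. The partition scheme for that case is from \cite{Kadhe} and was extended to all $K$ by Li and Gastpar \cite{LG}, who also claimed that it is optimal. Their converse assumes a stronger privacy condition, as noted in \cite{CWJ}. Wang, Heidarzadeh and Sprintson \cite{WHS} beat the partition scheme for $T=1$ whenever $(M+1)\nmid K$, and observed that this left no nontrivial upper bound. Huangfu and Bai \cite{HB} study a version with leakage.

We borrow several ideas. The greedy choice of demands in Section~\ref{s:many} is that of \cite{Kadhe}. The averaging in Section~\ref{s:any} is modeled on the probabilistic proof of the Caro--Wei bound \cite{AS}. The link between $T$-wise indistinguishability and approximate degree is due to Bogdanov, Ishai, Viola and Williamson \cite{BIVW}. Our schemes use random codewords as queries, as in \cite{FGHK}, and two of them perturb the query structure of Sun and Jafar \cite{SJT}.

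\section{Problem Formulation}

Write $[K]=\{1,\dots,K\}$. Each of $N$ servers stores independent messages $X_1,\dots,X_K$, each consisting of $t$ uniform bits. The demand $W$ is uniform on $[K]$. Given $W$, the side information index set $S$ is a uniform $M$-subset of $[K]\setminus\{W\}$, where $0\le M<K$. The user knows $X_S$.

The user sends server $n$ a query $Q_n$ from a finite alphabet. As in \cite{WHS}, the tuple $Q=(Q_1,\dots,Q_N)$ is a random function of $(W,S)$, and $(W,S,Q)$ is independent of the messages. A scheme must meet three requirements, where $1\le T\le N$.
\begin{enumerate}
\item The answer $A_n$ is a function of $Q_n$ and the messages.
\item \emph{Decodability:} $X_W$ is determined by $W,S,Q,X_S$ and the answers.
\item \emph{Privacy:} $Q_\cT=(Q_n)_{n\in\cT}$ is independent of $W$ for every set $\cT$ of $T$ servers.
\end{enumerate}
The download cost is $D=\frac1t\sum_nH(A_n\mid Q_n)$ and the rate is $1/D$.\footnote{Using $H(A_n)$ instead gives the same capacity, since one query can be reused on many blocks of a long message. The formulation in \cite{Kadhe} also lets queries depend on the contents of $X_S$; we do not.} The capacity $C$ is the supremum of the rates over all schemes and all $t$. Throughout,
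\[
\tau=\frac TN,\qquad g=\frac K{M+1},\qquad G=\lceil g\rceil,\qquad \Psi(x)=\Psi_\tau(x)=\frac{1-\tau^x}{1-\tau},
\]
with $\Psi_1(x)=x$. Thus $\Psi(G)=1+\tau+\dots+\tau^{G-1}$.

\section{Main Results}

For $T=N$, the capacity is $1/G$ by \cite[Theorem 1]{Kadhe}. Our first two theorems extend this to every $T$.

\begin{theorem}\label{t:div}
For all $N,T,K,M$ we have $1/\Psi(G)\le C\le 1/\Psi(g)$. In particular, if $(M+1)\mid K$ then
\[
C=\Big(1+\frac TN+\dots+\Big(\frac TN\Big)^{\frac K{M+1}-1}\Big)^{-1}.
\]
\end{theorem}

\begin{theorem}\label{t:main}
There is an absolute constant $c$ such that, for all $N,T,K,M$,
\[
0\le C-\Big(1+\frac TN+\dots+\Big(\frac TN\Big)^{\lceil\frac K{M+1}\rceil-1}\Big)^{-1}\le c\Big(\frac{\ln(M+2)}N\Big)^{1/6}.
\]
\end{theorem}

The next two theorems concern large side information. Here $G=2$, and the partition scheme has rate $1/(1+\tau)$.

\begin{theorem}\label{t:lim}
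If $K\ge M+2$, then $C\le1-\frac{T-1}{2N}$. For fixed $T<N$, the capacity tends to this value as $M/K\to1$ with $K\ge M+2$.
\end{theorem}

\begin{theorem}\label{t:sharp}
Let $s$ be an integer with $1\le s\le\min\{T,(N-T)/2\}$. If $K=M+2$ and $M\ge N^4(6/(1-\tau))^{4s}$, then
\[
1/C\le1+\tau-\frac{\tau s^2}{6N^2}.
\]
\end{theorem}

The last theorem applies to any number of groups.

\begin{theorem}\label{t:strict}
If $T<N$, $G\ge2$ and $(G-g)(M+1)\ge G(G-1)$, then $C>1/\Psi(G)$.
\end{theorem}

For example, with $K=4$ and $M=2$ the partition scheme is suboptimal for every $T<N$. Together the theorems give two characterizations.

\begin{corollary}
(a) Fix $N$, $T$ and a rational $g\ge1$. The partition scheme is optimal for all $K,M$ with $K/(M+1)=g$ if and only if $T=N$ or $g$ is an integer.

(b) Let $N\to\infty$, let $T/N$ tend to a limit in $(0,1)$, and let $M$ depend on $N$. Then $\sup_K\,(C-1/\Psi(G))\to0$ if and only if $\ln(M+2)=o(N)$.
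\end{corollary}

\begin{proof}
Part (a) follows from \cite{Kadhe} and Theorems~\ref{t:div} and~\ref{t:strict}. In (b), sufficiency is Theorem~\ref{t:main}. If $\ln M\ge\kappa N$ along a subsequence, with $\kappa>0$, apply Theorem~\ref{t:sharp} with $s=\lfloor\kappa'N\rfloor$ for a small constant $\kappa'>0$.
\end{proof}

Our converse proofs use only that $|S|=M$ and that every demand has positive probability. They therefore hold for nonuniform priors too.

\section{Bounds for Any Number of Servers}\label{s:any}

Fix a query tuple $q$, so that the answers are functions of the messages. For $J\subseteq[N]$ and $B\subseteq[K]$, put
\[
h(q_J,B)=\tfrac1tH(A_J\mid X_{[K]\setminus B}),\qquad d(q_n)=h(q_n,[K]).
\]
Then $D=\E\sum_nd(Q_n)$. The function $h$ is nondecreasing in $J$ and in $B$, and it vanishes at $B=\emptyset$. We write $B+w$ for $B\cup\{w\}$ and $B-w$ for $B\setminus\{w\}$.

\begin{proposition}\label{p:basic}
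(a) If $(W,S,Q)=(w,S,q)$ has positive probability and $B$ is disjoint from $S+w$, then $h(q,B+w)=1+h(q,B)$. In particular, $C\le1$.

(b) For each $q$ and $B$ there are numbers $\delta_n\in[0,d(q_n)]$ with sum $h(q,B)$ such that $h(q_J,B)\ge\sum_{n\in J}\delta_n$ for every $J$.
\end{proposition}

\begin{proof}
In (a), the messages outside $B+w$ include $X_S$. Given these messages, the answers determine $X_w$, and the chain rule gives the identity. In (b), take $\delta_n=\frac1tH(A_n\mid A_1,\dots,A_{n-1},X_{[K]\setminus B})$.
\end{proof}

\subsection{Converse for Theorem~\ref{t:div}}

We may assume $\tau<1$. Let $\cT$ be a uniform $T$-subset of $[N]$, and let $B_p$ contain each index of $[K]$ independently with probability $p$. Both are independent of everything else. The view $V=(\cT,Q_\cT)$ is independent of $W$. Define the polynomial $F(p)=\E\,h(V,B_p)$.

\begin{lemma}\label{l:ode}
Let $\rho(p)=\tau+(1-\tau)(1-p)^{M+1}$ and $\Phi=\tau-(1-\tau)F$. Then $\rho F'\ge K(1-p)^M\Phi$ for $0\le p<1$.
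\end{lemma}

\begin{proof}
Put $f_w=\E[h(V,B_p+w)-h(V,B_p-w)]$. Then $\sum_wf_w=F'$ and $\E\,h(V,B_p+w)=F+(1-p)f_w$. By privacy, these expectations do not change when we condition on $W=w$.

Condition on $W=w$, and let $B'=B_p\setminus(S+w)$, $a=\E\,h(V,B')$ and $b=\E\,h(V,B'+w)$. Proposition~\ref{p:basic} gives
\[
b\ge\tau\,\E\,h(Q,B'+w)=\tau(1+\E\,h(Q,B'))\ge\tau(1+a).
\]
By monotonicity, $b\le F+(1-p)f_w$. Given $(S,V,B')$, the event $B_p\cap S=\emptyset$ has probability $(1-p)^M$, and on this event $B_p-w=B'$. The difference that defines $f_w$ is always nonnegative, so $f_w\ge(1-p)^M(b-a)$. Hence
\[
\tau\le(1-\tau)b+\tau(b-a)\le(1-\tau)F+(1-p)^{-M}\rho f_w.
\]
Summing over $w$ proves the lemma.
\end{proof}

\begin{corollary}[Converse of Theorem~\ref{t:div}]
Every scheme has $D\ge\Psi(g)$.
\end{corollary}

\begin{proof}
Lemma~\ref{l:ode} says that $\rho\Phi'\le g\rho'\Phi$, so $\Phi\rho^{-g}$ is nonincreasing. Since $\Phi(0)=\tau$, $\rho(0)=1$ and $\rho(1)=\tau$, we get $\Phi(1)\le\tau^{g+1}$. This means $F(1)\ge\tau\Psi(g)$. Subadditivity of entropy gives $F(1)\le\tau D$.
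\end{proof}

\subsection{Achievability for Theorem~\ref{t:div}}

Say that a query tuple \emph{serves} $w$ if, for some $M$-set $S\not\ni w$, its answers and $X_S$ determine $X_w$. The \emph{$T$-marginals} of a measure on tuples are its marginals on the sets of $T$ servers.

\begin{lemma}\label{l:sym}
Let $\sP_1,\dots,\sP_K$ be laws of query tuples with the same $T$-marginals, where $\sP_w$ is supported on tuples that serve $w$. Then some scheme has $D=\E_{\sP_1}\sum_nd(q_n)$.
\end{lemma}

\begin{proof}
Draw a uniform permutation $\pi$ of $[K]$, independent of $W$, and then $q\sim\sP_{\pi(W)}$. Choose a set $S^*$, as a function of $q$ and $\pi(W)$, that witnesses that $q$ serves $\pi(W)$. Given $W$, the set $S=\pi^{-1}(S^*)$ is a uniform $M$-subset of $[K]-W$. The user can therefore sample $(\pi,q)$ conditionally on its actual $(W,S)$. It sends $(\pi,q_n)$ to server $n$, which relabels the messages by $\pi$ and answers $q_n$. The user can decode, and $(\pi,q_\cT)$ is independent of $W$. The cost depends only on the single-server marginals.
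\end{proof}

\textbf{Partition Scheme:} Split $[K]$ into $G$ groups of size at most $M+1$. Run the scheme of \cite{SJT}, which has cost $\Psi(G)$ for $G$ messages and $T$ colluding servers, on the $G$ group sums. A tuple that retrieves the sum of a group serves every member of that group. By Lemma~\ref{l:sym}, $C\ge1/\Psi(G)$. This proves Theorem~\ref{t:div} and the lower bound in Theorem~\ref{t:main}.

\section{The Capacity with Many Servers}\label{s:many}

The single-server converse finds, for every demand, a side information set that is compatible with one and the same query. We replace that query by an \emph{observation} that is almost independent of $W$ and retains almost a $\tau$ fraction of each relevant entropy. A random set of servers is not enough, because a few servers may carry most of the download. We therefore add all such servers to the observation. They cannot be located by reading $T$ queries, but a polynomial of low degree can approximately single them out.

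\subsection{Polynomial Approximation}

We use the following result of Buhrman, Cleve, de Wolf and Zalka \cite{BCWZ}; see also \cite{Sh}. There is an absolute constant $c_0$ such that, for all $n\geq1$ and $0<\alpha\le1/3$, some real polynomial of degree at most $c_0\sqrt{n\ln(1/\alpha)}$ is within $\alpha$ of $\prod_{i=1}^n(1-y_i)$ at every point of $\{0,1\}^n$.

\subsection{Converse for Theorem~\ref{t:main}}

Put $\lambda=\ln(M+2)$ and $\epsilon=(\lambda/N)^{1/6}$. We prove $C\le1/\Psi(G)+4\epsilon$ whenever $\epsilon$ is below a suitable absolute constant. Since $C\le1$, this gives the theorem.

The claim is immediate if $G=1$. It is also immediate if $\tau\le3\epsilon$, because $1/\Psi(G)\ge1-\tau$. For $G\ge2$, Theorem~\ref{t:div} and the AM--GM bound $\Psi(j)\ge j\tau^{(j-1)/2}$ give
\[
C-\frac1{\Psi(G)}\le\frac{\tau^{G-1}}{\Psi(G-1)\Psi(G)}\le\frac1{G(G-1)}.
\]
So we may assume $\tau>3\epsilon$ and $2\le G\le2\epsilon^{-1/2}$. Set
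\[
\tau'=\tau-3\epsilon,\qquad s=\epsilon^{5/2}N,\qquad\eta=G/s,\qquad\beta=e^{-\epsilon^5N}=e^{-\lambda/\epsilon}.
\]
Call server $n$ \emph{heavy} if $d(Q_n)>\eta$, and let $\cH$ be the set of heavy servers. Let $J$ contain each server with probability $\tau-2\epsilon$, independently of each other and of $(W,S,Q)$. The observation is
\[
O=\begin{cases}(J,\cH,Q_{J\cup\cH})&\text{if }|\cH|\le s,\\ \perp&\text{otherwise.}\end{cases}
\]

\begin{lemma}\label{l:obs}
For any $w,w'$, the laws of $O$ given $W=w$ and given $W=w'$ are at total variation distance at most $3\beta$.
\end{lemma}

\begin{proof}
By Hoeffding's inequality, $|J|>T-\epsilon N$ has probability at most $e^{-2\epsilon^2N}\le\beta$. Fix $J$ with $|J|\le T-\epsilon N$, and fix a set $\mathcal E$ of observations. By passing to its complement, we may assume $\perp\notin\mathcal E$. Let $y_n$ indicate that server $n$ is heavy; this is a function of $Q_n$. Then
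\[
\mathbf 1[O\in\mathcal E]=\sum_{I\subseteq[N],\,|I|\le s}\chi_I(Q_{J\cup I})\prod_{n\notin I}(1-y_n),
\]
where $\chi_I$ indicates that all servers in $I$ are heavy and $(J,I,Q_{J\cup I})\in\mathcal E$.

The sum has at most $(eN/s)^s$ terms. Replace each product by a polynomial that approximates it within $\beta(eN/s)^{-s}$. The sum changes by at most $\beta$ at every point. For small $\epsilon$, the polynomials have degree at most
\[
c_0N\sqrt{\epsilon^{5/2}\ln(e\,\epsilon^{-5/2})+\epsilon^5}\le\epsilon N/2.
\]
After expanding into monomials, each term depends on a fixed set of at most $|J|+s+\epsilon N/2\le T$ queries. By privacy, it has the same expectation under $w$ and $w'$. So, for this $J$, the two probabilities of $\mathcal E$ differ by at most $2\beta$.
\end{proof}

For $O\ne\perp$, put $f(B)=h(Q_{J\cup\cH},B)$. This set function is determined by $O$. Call $O$ \emph{good for $w$} if there is an $M$-set $S_w\not\ni w$ such that
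\begin{equation}\label{e:good}
f(B+w)\ge\tau'(1+f(B))\quad\text{whenever }|B|<G\text{ and }B\cap(S_w+w)=\emptyset.
\end{equation}

\begin{lemma}\label{l:good}
With probability at least $1-\epsilon$, either $O=\perp$ or $O$ is good for every $w\in[K]$.
\end{lemma}

\begin{proof}
Condition on $(W,S,Q)=(w,S,q)$, and fix $B$ disjoint from $S+w$. Let $x=h(q,B+w)=1+h(q,B)$, and let $\delta_n$ be the numbers of Proposition~\ref{p:basic}(b) for the set $B+w$. The random sum $\sum_{n\in J\cup\cH}\delta_n$ has mean at least $(\tau-2\epsilon)x$. Only its terms with $n\notin\cH$ are random, and $\sum_{n\notin\cH}\delta_n^2\le\eta x$. By Hoeffding's inequality, the sum is less than $\tau'x$ with probability at most
\[
e^{-2\epsilon^2x/\eta}\le e^{-2\epsilon^{9/2}N/G}\le\beta.
\]
Otherwise $f(B+w)\ge\tau'x\ge\tau'(1+f(B))$.

There are at most $K^{G-1}$ sets $B$ to consider. Taking $S_w=S$, we see that the event ``$O\ne\perp$ and $O$ is not good for $w$'' has probability at most $K^{G-1}\beta$ given $W=w$. This event depends only on $O$, so by Lemma~\ref{l:obs} its unconditional probability is at most $(K^{G-1}+3)\beta$. The union over $w$ has probability at most $4K^G\beta$. Since $K\le G(M+1)$,
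\[
\ln(K^G\beta)\le2\epsilon^{-1/2}\big(\lambda+\ln(2\epsilon^{-1/2})\big)-\lambda/\epsilon.
\]
As $\lambda\ge\ln2$, we get $4K^G\beta\le\epsilon$ for small $\epsilon$.
\end{proof}

\begin{corollary}[Converse of Theorem~\ref{t:main}]
Every scheme has $1/D\le1/\Psi(G)+4\epsilon$.
\end{corollary}

\begin{proof}
If $O=\perp$, then $\sum_nd(Q_n)>s\eta=G\ge\Psi_{\tau'}(G)$. Suppose instead that $O$ is good for every $w$. Start with the actual pair $(w_1,S_1)=(W,S)$. For $i=2,\dots,G$, choose $w_i$ outside $\bigcup_{j<i}(S_j+w_j)$, and let $S_i$ be its set from \eqref{e:good}. The choice is possible because $(G-1)(M+1)<K$.

Let $B_i=\{w_i,\dots,w_G\}$ and $B_{G+1}=\emptyset$. By \eqref{e:good}, $f(B_i)\ge\tau'(1+f(B_{i+1}))$ for $2\le i\le G$. With Proposition~\ref{p:basic}(a), this gives
\[
\sum_nd(Q_n)\ge h(Q,B_1)=1+h(Q,B_2)\ge1+f(B_2)\ge\Psi_{\tau'}(G).
\]
So $D\ge(1-\epsilon)\Psi_{\tau'}(G)$ by Lemma~\ref{l:good}. Since $D\ge1$, it follows that $1/D\le1/\Psi_{\tau'}(G)+\epsilon$. Finally, the polynomial $u(x)=1+x+\dots+x^{G-1}$ satisfies $0\le u'\le u^2$ on $[0,1]$, by comparison of coefficients. Hence $1/\Psi_{\tau'}(G)\le1/\Psi(G)+3\epsilon$.
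\end{proof}

\section{Tools for the New Schemes}

All the schemes below assume $T<N$. They will first be built with a tiny error in privacy or decoding, which the next lemma removes. Let $\star$ be the query for the $K-M$ parity symbols of a systematic $(2K-M,K)$ MDS code, as in \cite{Kadhe}. It exists for large $t$, and any tuple that contains $\star$ serves every $w$.

\begin{lemma}\label{l:repair}
Let $\sP_1,\dots,\sP_K$ be laws of query tuples. Suppose that each $T$-marginal of $\sP_w$ is within $\xi$ of that of $\sP_1$ in $\ell_1$ norm, and that a tuple drawn from $\sP_w$ serves $w$ with probability at least $1-\xi$. Then
\[
1/C\le\E_{\sP_1}\sum_nd(q_n)+2\cdot3^NNK^2\xi.
\]
\end{lemma}

\begin{proof}
Let $\sP_w^+$ be the restriction of $\sP_w$ to the tuples that serve $w$, and let $\sigma_w=\sP_1-\sP_w^+$. Its $T$-marginals have norm at most $2\xi$. Let $e_n$ be the operator on signed measures that replaces the $n$th query by $\star$. These operators commute, and
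\[
\sigma_w=\sum_{I\subseteq[N]}\ \prod_{n\in I}(1-e_n)\prod_{n\notin I}e_n\ \sigma_w.
\]
A term with $|I|>T$ has zero $T$-marginals, since every set of $T$ servers misses some $n\in I$. A term with $|I|\le T$ has norm at most $2^{|I|}\cdot2\xi$, and it is supported on tuples that contain $\star$, because $T<N$.

Let $\sigma_w'$ be the sum of the terms with $|I|\le T$, and let $\Sigma=\sum_v|\sigma'_v|$. The mass of $\Sigma$ is at most $2\cdot3^NK\xi$. The measure $\sP_w^++\sigma_w'+\Sigma$ is nonnegative and is supported on tuples that serve $w$. Its $T$-marginals are those of $\sP_1+\Sigma$, for every $w$. Normalize it, use $d(q_n)\le K$, and apply Lemma~\ref{l:sym}.
\end{proof}

We describe linear queries as follows. Messages are vectors in $\F^L$, where $\F$ is a large field of characteristic $2$. Each server has some \emph{slots}, and $\Omega$ is the set of the slots of all servers. The answers form the vector $\sum_k\Gamma_kX_k\in\F^\Omega$, where each $\Gamma_k$ is an $\Omega\times L$ matrix. The query to a server consists of the rows of these matrices at its slots. The cost is at most $|\Omega|/L$.

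Message $k$ has \emph{pattern} $E$, a subspace of $\F^\Omega$, if the columns of $\Gamma_k$ are independent and uniform in $E$. Given the patterns, the matrices are independent. The law of the rows that a coalition sees depends only on the projection of $E$ to its slots. For a set $I$ of slots or of servers, $\F[I]$ denotes the space of vectors supported there.

Suppose that the patterns of all messages outside $S+w$ lie in a subspace $U$, and that the pattern $E$ of $w$ satisfies
\begin{equation}\label{e:dec}
\dim(E+U)-\dim U\ge L.
\end{equation}
Then, with probability at least $1-2/|\F|$, the columns of $\Gamma_w$ are linearly independent modulo $U$, and so the tuple serves $w$.

For formal real combinations of patterns, we write $\equiv_j$ when the corresponding combinations of the laws of $\Gamma_k$ have equal marginals on every set of at most $j$ servers. None of the coefficients below depends on $\F$. We can therefore let $|\F|\to\infty$ before any other limit.

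\section{Large Side Information}

\subsection{Converse for Theorem~\ref{t:lim}}

Fix a set $J$ of $T-1$ servers, and put $m(q_J)=\min_kh(q_J,\{k\})$. Since $K\ge M+2$, there is an index $u\notin S+W$. By Proposition~\ref{p:basic}(a), $\sum_nd(Q_n)\ge1+h(Q,\{u\})\ge1+m(Q_J)$. Thus
\begin{equation}\label{e:first}
D\ge1+\E\,m(Q_J).
\end{equation}
By privacy, $\E[d(Q_n)\mid Q_J=q_J,W=w]$ does not depend on $w$. We may therefore compute it at an index $w$ that attains $m(q_J)$. Given $W=w$ and $Q_J=q_J$, we have $1=h(Q,\{w\})\le m(q_J)+\sum_{n\notin J}d(Q_n)$. Hence
\[
\E\sum_{n\notin J}d(Q_n)\ge1-\E\,m(Q_J).
\]
Adding \eqref{e:first} and averaging over $J$ gives $(2-\frac{T-1}N)D\ge2$, as required.

\subsection{Achievability for Theorem~\ref{t:lim}}

It suffices to treat $K=M+2\to\infty$. Indeed, we can split the messages into $K'=\lfloor K/(K-M-1)\rfloor$ groups of size at least $K-M-1$, and apply a scheme with parameters $(K',K'-2)$ to the group sums. A tuple that serves a group serves each of its members, so Lemma~\ref{l:sym} applies. Moreover, $K'\to\infty$ as $M/K\to1$.

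When $K=M+2$, only one message interferes. By Lemma~\ref{l:sym}, we are free to choose which one it is after drawing the patterns. So it is enough that a pattern of low dimension occurs somewhere among the $K-1$ other messages.

Give each server two slots, and let $L=2N-T+1$. For $j=1,2$, let $U_j$ be an MDS code of dimension $T-1$ on the $N$ slots numbered $j$. Let $E_{j,I}$ be the space of vectors that vanish on slot $3-j$ of every server in $I$. If $|I|\le T-1$, then $E_{j,I}+U_{3-j}=\F^\Omega$, so this pair satisfies \eqref{e:dec}.

We have $U_j\equiv_{T-1}E_{j,[N]}$. For $|I|\ge T$ we also have $\sum_{I'\subseteq I}(-1)^{|I'|}E_{j,I'}\equiv_{T-1}0$, since any $T-1$ servers miss an element of $I$. Repeated use of this relation gives coefficients $c_I$ such that
\[
\Delta:=\sum_{j=1}^2\Big(U_j-\sum_{|I|\le T-1}c_IE_{j,I}\Big)\equiv_{T-1}0.
\]
Let $\mu$ be the law of $E_{j,I}$ for a uniform pair $(j,I)$ with $|I|\le T-1$. Fix $a>0$ so small that $\nu_x=\mu+x\Delta$ is a probability law for all $0\le x\le a$. Fix $0<\epsilon<1$, and put $\theta=\epsilon/\big(\epsilon+(1-\epsilon)\binom NT\big)$.

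\textbf{Decoy Scheme:} The law $\sP_w$ is generated as follows.

\emph{Step 1.} Every message other than $w$ gets an independent pattern from $\nu_{\theta a}$.

\emph{Step 2.} With probability $1-\epsilon$, message $w$ gets a pattern from $\mu$, and all servers receive their linear queries. Otherwise, $w$ gets a pattern from $\nu_a$, a uniformly random set of $T$ servers receive their linear queries, and the others receive $\star$.

\begin{lemma}[Achievability of Theorem~\ref{t:lim}]
For $K=M+2\to\infty$, we have $\limsup1/C\le2N/(2N-T+1)$.
\end{lemma}

\begin{proof}
Consider $T$ servers. If none of them receives $\star$, the second case of Step 2 has conditional probability $\theta$, so the pattern of $w$ has law $\nu_{\theta a}$. If one of them receives $\star$, they hold at most $T-1$ linear queries, and $\nu_a\equiv_{T-1}\nu_{\theta a}$. In both cases they see $K$ independent and identically distributed matrices. So the $T$-marginals do not depend on $w$.

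In the second case of Step 2 the tuple always serves $w$. In the first case, $w$ has some pattern $E_{j,I}$ with $|I|\le T-1$. Except with probability $(1-\theta a)^{K-1}$, another message $u$ has pattern $U_{3-j}$, and we take $S=[K]\setminus\{w,u\}$. Since $\star$ costs $2$, Lemma~\ref{l:repair} with $|\F|\to\infty$ gives
\[
1/C\le2N/L+2N\epsilon+2\cdot3^NNK^2(1-\theta a)^{K-1}.
\]
Let $K\to\infty$ and then $\epsilon\to0$.
\end{proof}

\subsection{Achievability for Theorem~\ref{t:sharp}}

We use the same idea, but the patterns of low dimension will now have probability $e^{-O(s)}$ for fixed $\tau$. Let $b=\lceil N^2/(sT)\rceil\ge2$ and $L=(b+1)N^2$. The slots are divided into seven sets, whose sizes at each server are as follows.
\[
\begin{array}{c|c|c|c}
\mathcal A_1,\ \mathcal A_2&\mathcal B_1,\ \mathcal B_2&\mathcal Y_1,\ \mathcal Y_2&\mathcal Y_0\\ \hline
bT&T-s&N-T+s&b(N-T)-(N-T+s)
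\end{array}
\]
Each server has $(b+1)(N+T)-s$ slots. Since $b+1\le3N^2/(sT)$,
\begin{equation}\label{e:cost}
\frac{|\Omega|}L=1+\tau-\frac s{(b+1)N}\le1+\tau-\frac{\tau s^2}{3N^2}.
\end{equation}
For $j=1,2$, the set $\mathcal O_j=\mathcal A_j\cup\mathcal Y_0\cup\mathcal Y_{3-j}$ has $bN$ slots per server, and $\mathcal B_j\cup\mathcal Y_j$ has $N$. Let $F_j$ be an MDS code of dimension $bNT$ on $\mathcal O_j$, and let $F_j'$ be an MDS code of dimension $N(T-s)$ on $\mathcal B_j\cup\mathcal Y_j$. Put $U_j=F_j\oplus F_j'$, so that $\dim U_j=|\Omega|-L$. Call a pattern $E$ \emph{usable} if $E+U_j=\F^\Omega$ for some $j$. This implies \eqref{e:dec}.

\begin{lemma}\label{l:signed}
For $j=1,2$, we have $U_j\equiv_T\sum_Ec_EE$, where the patterns $E$ are usable and $\sum_E|c_E|\le\Lambda:=(6/(1-\tau))^{2s}$.
\end{lemma}

\begin{proof}
By symmetry, take $j=1$. For $I\subseteq[N]$, put
\[
E_I=\F[\mathcal O_1]+\F[\mathcal B_1\cup\mathcal Y_1]+\F[I],\qquad E_I'=\F[\mathcal O_1]+F_1'+\F[I].
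\]
Every $E_I$ is usable, because $U_2$ projects onto $\F[\mathcal A_2\cup\mathcal B_2]$. If $|I|\ge s$, then $E_I'$ is usable too. To see this, take any target vector. Match it on $\mathcal B_1$ using $F_1'$ and on $\mathcal B_2$ using $F_2'$. Next use $F_2$ to match it on the slots of $\mathcal Y_1\cup\mathcal A_2$ at the servers outside $I$. This is possible because there are at most $N^2+(N-s)bT\le bNT$ such slots. The remainder lies in $\F[\mathcal O_1]+\F[I]$.

By the MDS property, $U_1\equiv_TE'_\emptyset$. On a set $\cT$ of $T$ servers, the marginal of the formal difference $E_I'-E_I$ depends only on $I\cap\cT$. It vanishes if $|I\cap\cT|\ge s$, because $F_1'$ projects onto all of its slots at any $T-s$ servers.

Fix $J\subseteq\cT$ of size $k<s$. For a uniform $i$-subset $I$ of $[N]$,
\[
\Pr(I\cap\cT=J)=(i)_k\,(N-i)_{T-k}/(N)_T,
\]
where $(x)_k$ is the falling factorial. As a function of $i$, this is $\omega(i)=(N-i)_{T-s+1}$ times a polynomial of degree less than $s$. Its value at $i=0$ is $\mathbf1[J=\emptyset]$. Let $\ell_i$ be the Lagrange coefficients for evaluating at $0$ from the nodes $i=s,\dots,2s-1$. At these nodes $\omega(i)>0$. With $a_i=\ell_i\,\omega(0)/\omega(i)$, interpolation gives
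\[
U_1\equiv_TE_\emptyset'\equiv_TE_\emptyset+\sum_{i=s}^{2s-1}a_i\binom Ni^{-1}\sum_{|I|=i}(E_I'-E_I),
\]
where all sums are formal. Finally,
\[
\sum_i|\ell_i|\le\sum_i\binom{2s-1}s\binom{s-1}{i-s}\le\frac{8^s}4,\qquad
\frac{\omega(0)}{\omega(i)}=\frac{(N)_i}{(N-T+s-1)_i}\le\Big(\frac2{1-\tau}\Big)^{2s}.
\]
Therefore $1+2\sum_i|a_i|\le\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Add the two relations of Lemma~\ref{l:signed}, move the negative terms to the left, and normalize. This yields probability laws $\nu\equiv_T\mu$, where $\mu$ is supported on usable patterns and $\nu$ gives each $U_j$ mass at least $1/(2\Lambda)$.

Under $\sP_w$, give $w$ a pattern from $\mu$, and give the other messages independent patterns from $\nu$. The $T$-marginals do not depend on $w$. The required $U_j$ is absent from the other messages with probability at most $e^{-(K-1)/(2\Lambda)}\le e^{-N^2\sqrt M/2}$, since $M\ge N^4\Lambda^2$. As $|\F|\to\infty$, the error term in Lemma~\ref{l:repair} is thus at most
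\[
2\cdot3^NN(M+2)^2e^{-N^2\sqrt M/2}\le\frac1{6N^3}\le\frac{\tau s^2}{6N^2},
\]
where we used $N\ge3$ and $\sqrt M\ge36N^2$. Combining this with \eqref{e:cost} proves the theorem.
\end{proof}

\section{Non-Integer Ratios}

We prove Theorem~\ref{t:strict} by perturbing the structure of \cite{SJT} so that, with positive probability, one slot is saved. The saving creates linear dependencies that $T$ servers can see. To hide the demand, we must sometimes impose the same dependencies on the desired message. We make up for this at a server outside the coalition, where that message is placed in every slot. The spare side information lets us treat undesired messages in the same way at no cost.

\subsection{Query Structure}

The hypothesis says that $K\le G(M+2-G)$. Split $[K]$ into groups $\cK_1,\dots,\cK_G$ of size at most $M+2-G$. Put $r=2^{G-2}$ and $L=(r+1)N^G$.

A \emph{configuration} $\gamma$ consists of a vector $\zeta\in\{-1,0,1\}^N$ and a set of \emph{marks} $(v,n)\in[K]\times[N]$, with at most one mark for each group. It is \emph{balanced} if $\sum_n\zeta_n=0$. Let $\gamma_0$ have $\zeta=(-1,0,\dots,0)$ and no marks. For each nonempty $Z\subseteq[G]$, server $n$ has $y(Z)-(-1)^{|Z|}\zeta_n$ slots of \emph{type} $Z$, where
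\[
y(Z)=(r+1)\,T^{G-|Z|}(N-T)^{|Z|-1}.
\]
So every server has at least $r$ slots of each type. Let $V_i$ be the space of vectors supported on the slots whose type contains $i$. By the binomial theorem,
\begin{equation}\label{e:len}
\dim V_i=L,\qquad|\Omega|=L\Psi(G)+\textstyle\sum_n\zeta_n.
\end{equation}

Now fix a demand $w\in\cK_l$. For nonempty $Z\subseteq[G]-l$, every server has exactly $y(Z)N/T$ slots of types $Z$ and $Z+l$ together. Let $F_Z$ be an MDS code of dimension $Ny(Z)$ on all such slots. It projects bijectively onto its slots at any $T$ servers. Put $U=\bigoplus_ZF_Z$ and, for $i\ne l$, $U_i=\bigoplus_{Z\ni i}F_Z$. There are $Ny(Z)-(-1)^{|Z|}\sum_n\zeta_n$ slots of type $Z$, and $[G]-l$ has $r$ subsets of odd size. Hence
\begin{equation}\label{e:split}
\F^\Omega=V_l\oplus U\ \text{ if $\gamma$ is balanced},\qquad\dim(V_l\cap U)=r\ \text{ if }\gamma=\gamma_0.
\end{equation}

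Draw a uniformly random linear map $\varphi:\F^\Omega\to\F^r$. For a set $\cT$ of $T$ servers, take the direct sum of $U$ and the space of vectors supported on the type-$\{l\}$ slots of $\cT$. This sum projects bijectively onto $\F[\cT]$. Transporting $\varphi$ along this bijection gives a uniformly random linear map $\varphi_\cT:\F[\cT]\to\F^r$.

For $\cR\subseteq[G]-l$, define a law $\langle\cR,\gamma\rangle$ of query tuples by assigning patterns as follows. Messages in $\cK_l$ get $V_l$. For $i\ne l$, messages in $\cK_i$ get $U_i\cap\ker\varphi$ if $i\in\cR$, and $U_i$ otherwise. Then, for each mark $(v,n)$, the pattern of $v$ is enlarged by $\F[\{n\}]$. The law $\langle\cR,\gamma\rangle^\cT$ is defined in the same way, with $V_l$ replaced by
\[
Y_\cT=\{x\in V_l:\varphi_\cT(x_\cT)=0\}.
\]

\subsection{Achievability for Theorem~\ref{t:strict}}

Below, $o(1)$ refers to $|\F|\to\infty$.

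\begin{lemma}\label{l:serve}
Each of the following laws serves $w$ with probability $1-o(1)$:
(i) $\langle[G]-l,\gamma_0\rangle$;
(ii) $\langle\cR,\gamma\rangle$ for balanced $\gamma$;
(iii) $\langle\cR,\gamma\rangle^\cT$ for balanced $\gamma$ that has a mark $(w,n)$ with $n\notin\cT$.
\end{lemma}

\begin{proof}
Apart from $w$, at most $(M+1-G)+(G-1)=M$ messages are marked or lie in $\cK_l$. Put them all in $S$. The patterns of the messages outside $S+w$ then lie in $U$, and \eqref{e:dec} and \eqref{e:split} give (ii). In (i), these patterns lie in $U\cap\ker\varphi$. By \eqref{e:split}, this space meets $V_l$ trivially with probability $1-o(1)$.

For (iii), let $p$ be the projection onto $V_l$ along $U$. Then $Y_\cT+U$ is the kernel of $x\mapsto\varphi_\cT((px)_\cT)$. It suffices to show that this map sends $\F[\{n\}]$ onto $\F^r$. Fix $i\ne l$, and let $x\ne0$ be supported on the type-$\{i\}$ slots of server $n$. The vector $x-px\in U$ is nonzero, so its projection to $\cT$, which is $-(px)_\cT$, is nonzero. Thus $x\mapsto(px)_\cT$ has rank at least $r$ on $\F[\{n\}]$. Since $\varphi_\cT$ is uniform, the composition is onto with probability $1-o(1)$.
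\end{proof}

For each $\cT$, fix a server $n(\cT)\notin\cT$. Obtain $\gamma^{\cT,v}$ from $\gamma$ by adding the mark $(v,n(\cT))$ and, if $\gamma=\gamma_0$, increasing $\zeta_{n(\cT)}$ by one. This configuration agrees with $\gamma$ at the servers of $\cT$. It is balanced if $\gamma$ is balanced or equals $\gamma_0$. For $\cR\subseteq[G]$ and $\gamma$ with no marks in the groups of $\cR$, define a signed measure of total mass one by
\[
\Xi_w(\cR,\gamma)=\langle\cR-l,\gamma\rangle+\sum_\cT\Big(\langle\cR-l,\gamma^{\cT,w}\rangle^\cT-\langle\cR-l,\gamma^{\cT,w}\rangle\Big),
\]
where the sum is omitted if $l\notin\cR$.

\begin{lemma}\label{l:views}
Up to $o(1)$ in $\ell_1$ norm, the $T$-marginals of $\Xi_w(\cR,\gamma)$ do not depend on $w$.
\end{lemma}

\begin{proof}
Define a law $\mathsf V_\cT(\cR,\gamma)$ of queries to $\cT$ as follows. Draw a uniform linear map $\psi:\F[\cT]\to\F^r$. Give the messages of $\cK_i$ the pattern $V_i\cap\F[\cT]$, intersected with $\ker\psi$ if $i\in\cR$. Then apply the marks at the servers of $\cT$. This law does not involve $w$, and it depends only on the part of $\gamma$ at $\cT$.

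By construction, $\langle\cR-l,\gamma\rangle$ has marginal $\mathsf V_\cT(\cR-l,\gamma)$ on every $\cT$. For $l\in\cR$, the law $\langle\cR-l,\gamma\rangle^\cT$ has marginal $\mathsf V_\cT(\cR,\gamma)$ on $\cT$. On any other $T$-set $\cT'$, its marginal is within $o(1)$ of $\mathsf V_{\cT'}(\cR-l,\gamma)$. Indeed, with probability $1-o(1)$, the map $\varphi_\cT$ is already onto on the type-$\{l\}$ slots of a server in $\cT\setminus\cT'$. In that event $Y_\cT$ and $V_l$ have the same projection to $\cT'$. Adding up the terms, $\Xi_w(\cR,\gamma)$ has marginal $\mathsf V_\cT(\cR,\gamma)+o(1)$ on every $\cT$.
\end{proof}

It remains to cancel the negative terms.

\textbf{Marking Scheme:} Define, by recursion on $|\cR|$,
\[
\Pi_w(\cR,\gamma)=\Xi_w(\cR,\gamma)+\sum_{i\in\cR}\ \sum_{v\in\cK_i}\ \sum_\cT\Pi_w(\cR-i,\gamma^{\cT,v}).
\]
Let $m$ be the total mass of $\Pi_w([G],\gamma_0)$, and put $\sP_w=\Pi_w([G],\gamma_0)/m$. The number $m$ depends neither on $w$ nor on $\F$. A group receives a mark only when it is removed from $\cR$, so all the configurations that occur are valid.

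\begin{proof}[Proof of Theorem~\ref{t:strict}]
By induction on $|\cR|$, we have $\Pi_w(\cR,\gamma)\ge\langle\cR-l,\gamma\rangle$, coefficient by coefficient. Indeed, each negative term $-\langle\cR-l,\gamma^{\cT,w}\rangle$ of $\Xi_w(\cR,\gamma)$ is cancelled by the summand $\Pi_w(\cR-l,\gamma^{\cT,w})$. Thus $\sP_w$ is a mixture of the laws in Lemma~\ref{l:serve}, in which law (i) has weight $1/m$. By \eqref{e:len}, its mean cost is at most $\Psi(G)-1/(mL)$. By Lemmas~\ref{l:serve} and~\ref{l:views}, Lemma~\ref{l:repair} applies with $\xi=o(1)$. Hence $1/C\le\Psi(G)-1/(mL)$.
\end{proof}

\section{Conclusion}

The single-server rule that side information reduces $K$ messages to $\lceil K/(M+1)\rceil$ extends to colluding servers. It is exact when $(M+1)\mid K$. When a fixed fraction $0<\tau<1$ of the servers collude, it is asymptotically exact for all $K$ precisely when $\ln(M+2)=o(N)$. For every $T<N$ it fails at each non-integer ratio once $M$ is large, and as $M/K\to1$ the capacity tends instead to $1-\frac{T-1}{2N}$.

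We have not determined the exact capacity for fixed $1<T<N$ and fixed $K,M$ with $(M+1)\nmid K$. The true order of the error in Theorem~\ref{t:main} is also open: our upper bound has exponent $1/6$ in $(\log M)/N$, while Theorem~\ref{t:sharp} gives exponent $2$.

\end{document}
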